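\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\lmin}{\lambda_{\min}}

\title{The sharp threshold and rate for empirical risk minimization in linear aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
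\maketitle

\begin{abstract}
We study least squares in the span of $M$ functions, assuming that the span satisfies a small-ball condition with level $\kappa_0$ and probability $\beta_0$. We show that the threshold for the sample size is $N=M/\beta_0$, with constant one. As soon as $\beta_0N-M\gg\sqrt M$, conditionally centred noise of variance $\sigma^2$ produces an excess risk of order at most $\sigma^2M/(\beta_0\kappa_0^2N)$. Bounded noise that is not conditionally centred obeys a different rate, with an exponential tail. Examples show that the threshold and both rates are optimal.

The main tool is a lower bound on random Gram matrices that needs no moment assumption. It implies that if the rows of an $N\times M$ matrix are independent copies of $W$, and $\E\min\{\inr{W,u}^2,1\}\ge\beta$ for all unit vectors $u$, then its smallest singular value is at least $\sqrt{\beta N}-\sqrt M-t$ with probability at least $1-e^{-t^2}$.
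\end{abstract}

\section{Introduction and main results}

Let $X$ be a random point in a measurable space $\mathcal X$, let $Y$ be a square-integrable random variable, and let $(X_i,Y_i)_{i=1}^N$ be independent copies of $(X,Y)$. Fix a dictionary $F=\{f_1,\ldots,f_M\}$ of functions that are linearly independent in $L_2$, the space of square-integrable functions of $X$. Write $R(f)=\E(Y-f(X))^2$, let $f^*$ minimize $R$ in $\spn(F)$, and put $\zeta=Y-f^*(X)$. In \emph{linear aggregation} one looks for a data-dependent function with a small excess risk. For $f\in\spn(F)$ the excess risk is
\[
\cE(f)=R(f)-R(f^*)=\|f-f^*\|_{L_2}^2,
\]
and the best rate one can hope for is $M/N$ \cite{Tsy}. This note concerns empirical risk minimization (ERM),
\[
\hat f\in\mathop{\mathrm{argmin}}_{f\in\spn(F)}\ \sum_{i=1}^N\bigl(Y_i-f(X_i)\bigr)^2 .
\]

Our starting point is a theorem of Lecu\'e and Mendelson. It replaced the $L_\infty/L_2$ equivalence used in \cite{AC} by the \emph{small-ball condition}
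\begin{equation}\label{eq:SB}
P\bigl(|f(X)|\ge\kappa_0\|f\|_{L_2}\bigr)\ge\beta_0\qquad\text{for every }f\in\spn(F).
\end{equation}

\begin{Theorem}[{\cite[Theorem A]{LM}}]\label{thm:LM}
Suppose that \eqref{eq:SB} holds and $N\ge(400)^2M/\beta_0^2$. Suppose also that either $\zeta$ is independent of $X$ with $\E\zeta^2\le\sigma^2$, or $|\zeta|\le\sigma$ almost surely. For every $x>0$, with probability at least $1-\exp(-\beta_0^2N/4)-1/x$,
\begin{equation}\label{eq:LM}
\cE(\hat f)\le\Bigl(\frac{16}{\beta_0\kappa_0^2}\Bigr)^2\frac{\sigma^2Mx}{N}.
\end{equation}
\end{Theorem}

Sharper estimates are known under stronger hypotheses: fourth moments \cite{Oli,EME}, or small-ball estimates at every scale \cite{Mou}. Saumard \cite{Sau} showed that the factor $(\beta_0\kappa_0^2)^{-2}$ is a power of $M$ for several classical dictionaries, so the dependence on these constants matters.

Under \eqref{eq:SB} alone, one needs a lower bound on $N^{-1}\sum_i f^2(X_i)$ that is uniform on the unit sphere of $\spn(F)$. The bounds of Koltchinskii and Mendelson \cite{KM} and of Yaskov \cite{Yas} apply when $N\gtrsim M/(\beta_0\kappa_0)^2$. Relative deviation inequalities for VC classes (such as the one recalled in \cite[Section~2.2]{KM}) give a lower bound of order $\beta_0\kappa_0^2$ when $N\gtrsim(M/\beta_0)\log(e/\beta_0)$. In that range it follows easily that the square in \eqref{eq:LM} can be removed if $\E(\zeta|X)=0$. As far as we know, this is the best that was available. It does not identify the necessary sample size, says nothing near that size, and does not decide whether the square is needed in general. We address these three questions.

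We use a condition that is weaker than \eqref{eq:SB}: for some $\kappa_0>0$ and $0<\beta_0<1$,
\begin{equation}\label{eq:T}
\E\min\bigl\{f^2(X),\ \kappa_0^2\|f\|_{L_2}^2\bigr\}\ge\beta_0\kappa_0^2\|f\|_{L_2}^2\qquad\text{for every }f\in\spn(F).
\end{equation}
Truncated second moments of this kind were used in \cite{Yas}. Note that \eqref{eq:T} forces $\beta_0\kappa_0^2\le1$.

For $0<k\le\beta N$, let $\delta_N(k,\beta)$ be the Chernoff bound for the probability that a binomial variable $\mathrm{Bin}(N,\beta)$ is at most $k$:
\[
\delta_N(k,\beta)=\exp\bigl(-N\kl(k/N,\beta)\bigr),\qquad
\kl(a,\beta)=a\log\frac a\beta+(1-a)\log\frac{1-a}{1-\beta}.
\]
Recall that for $a\le\beta$,
\begin{equation}\label{eq:kl}
\kl(a,\beta)\ge\max\Bigl\{\frac{(\beta-a)^2}{2\beta},\ 2(\beta-a)^2,\ (\sqrt\beta-\sqrt a)^2\Bigr\}.
\end{equation}

As for the noise, we assume that it splits as
\begin{equation}\label{eq:noise}
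\zeta=\xi+\eta,\qquad \E(\xi|X)=0,\qquad \E(\xi^2|X)\le\sigma^2,\qquad |\eta|\le b\quad\text{almost surely}.
\end{equation}
If $\E(\zeta^2|X)\le\sigma^2$, one may take $\eta=\E(\zeta|X)$ and $b=\sigma$. Thus \eqref{eq:noise} covers both alternatives of Theorem~\ref{thm:LM}. In a well-specified model one may take $b=0$.

\begin{MainTheorem}\label{thm:A}
Assume \eqref{eq:T} and \eqref{eq:noise}. Let $k$ be a real number with $M\le k\le\beta_0N$, and set $\lambda=\kappa_0^2(k-M+1)/4$. For all $x,y>0$, with probability at least $1-\delta_N(k,\beta_0)-1/x-e^{-y}$, the empirical minimizer is unique and
\[
\cE(\hat f)\le\frac{8\sigma^2Mx}{\kappa_0^2k}+\frac{2b^2N}{\lambda}\min\Bigl\{1,\frac{9(M+y)}{\lambda}\Bigr\}.
\]
\end{MainTheorem}

For any $N>M/\beta_0$ one may choose $k=(M+\beta_0N)/2$, and then
\[
\delta_N(k,\beta_0)\le\exp\Bigl(-\frac{(\beta_0N-M)^2}{8\beta_0N}\Bigr),\qquad k\ge\frac{\beta_0N}2,\qquad \lambda\ge\frac{\kappa_0^2(\beta_0N-M)}8 .
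\]
So the theorem is effective once $\beta_0N-M\gg\sqrt M$. If $N\ge3M/(2\beta_0)$, it says that with probability at least $1-\exp(-\beta_0N/72)-1/x-e^{-y}$,
\begin{equation}\label{eq:simple}
\cE(\hat f)\lesssim\frac{\sigma^2Mx}{\beta_0\kappa_0^2N}+b^2\min\Bigl\{\frac1{\beta_0\kappa_0^2},\ \frac{M+y}{(\beta_0\kappa_0^2)^2N}\Bigr\}.
\end{equation}
Compared with Theorem~\ref{thm:LM}, the sample size and the exceptional probability involve $\beta_0$ instead of $\beta_0^2$, and centred noise costs only one power of $\beta_0\kappa_0^2$. For bounded noise the tail $1/x$ becomes exponential, although the design has only two moments. Remark~\ref{rem:verbatim} shows that \eqref{eq:LM} itself, with the same constant, holds for $N\ge4M/\beta_0$.

In the well-specified case the constant can be made explicit, and it tends to one away from the threshold.

\begin{Corollary}\label{cor:reg}
Assume \eqref{eq:T}, $\E(\zeta|X)=0$ and $\E(\zeta^2|X)\le\sigma^2$. If $M\le k\le\beta_0N$ and $x>0$, then with probability at least $1-\delta_N(k,\beta_0)-1/x$,
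\[
\cE(\hat f)\le\frac{\sigma^2Mx}{\kappa_0^2\max\{k/4,\ k-M\}}.
\]
\end{Corollary}

This bound does not blow up as $N$ approaches $M/\beta_0$. There is no conflict with the risk $\sigma^2M/(N-M-1)$ of a Gaussian design, for which $\beta_0$ can be close to one only if $\kappa_0$ is close to zero.

\begin{Remark}
Passing from \eqref{eq:SB} to \eqref{eq:T} can be a real gain. If $\|f\|_{L_\infty}\le\theta\|f\|_{L_2}$ on $\spn(F)$, with $\theta>1$, then \eqref{eq:T} holds with $\kappa_0=\theta$ and $\beta_0\kappa_0^2=1$. Hence \eqref{eq:simple} gives the rate $M/N$ for histograms, where \eqref{eq:LM} gives at best $M^3/N$ \cite{Sau}. (For such special dictionaries a smaller sample suffices.) If $\|f\|_{L_4}\le\theta\|f\|_{L_2}$, then the inequality $\min\{u,a\}\ge u-u^2/(4a)$ gives \eqref{eq:T} with $\beta_0=\theta^{-4}$ and $\beta_0\kappa_0^2=1/2$, so the theorem applies for $N>\theta^4M$.
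\end{Remark}

Theorem~\ref{thm:A} rests on the following estimate, in which $W$ need not have any moments.

\begin{MainTheorem}\label{thm:B}
Let $0<\beta<1$ and let $W$ be a random vector in $\R^M$ such that $\E\min\{\inr{W,u}^2,1\}\ge\beta$ for every unit vector $u$. Let $W_1,\ldots,W_N$ be independent copies of $W$ and set $A_N=\sum_{i=1}^NW_iW_i^\top$. If $M\le k\le\beta N$, then each of the following holds with probability at least $1-\delta_N(k,\beta)$:
\begin{enumerate}
\item $\lmin(A_N)\ge(k-M+1)/4$ and $\tr A_N^{-1}\le4M/k$;
\item $\lmin(A_N)\ge(\sqrt k-\sqrt M)^2$;
\item provided that $k>M$, $A_N$ is invertible and $\tr A_N^{-1}\le M/(k-M)$.
\end{enumerate}
In particular, for every $t>0$,
\begin{equation}\label{eq:BY}
P\Bigl(\sqrt{\lmin(A_N)}<\sqrt{\beta N}-\sqrt M-t\Bigr)\le e^{-t^2}.
\end{equation}
\end{MainTheorem}

Inequality \eqref{eq:BY} has the form of the classical bound for Gaussian matrices \cite{DS}, with $\beta N$ in place of $N$. Near the threshold, the first part is stronger: it is linear in $k-M$ rather than quadratic. Earlier lower bounds that allow every aspect ratio without moment assumptions use independent entries \cite{Tik} or information on projections of higher rank \cite{Yas2}. Here only one-dimensional marginals are involved.

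The precise form of $\delta_N$ also yields bounds in expectation. The next statement uses the assumption of Mourtada \cite{Mou}, whose bounds require $N\ge6M/\alpha$.

\begin{Corollary}\label{cor:exp}
Let $L>0$ and $0<\alpha\le1$. Assume that $P(|f(X)|<t\|f\|_{L_2})\le(Lt)^\alpha$ for all $t>0$ and $f\in\spn(F)$, and that $\E(\zeta|X)=0$ and $\E(\zeta^2|X)\le\sigma^2$. If $N\ge M+8/\alpha$, then
\[
\E\,\cE(\hat f)\le16L^2\Bigl(\frac{2eN}{N-M}\Bigr)^{2/\alpha}\frac{\sigma^2M}{N}.
\]
\end{Corollary}

We turn to optimality. All the examples satisfy the stronger condition \eqref{eq:SB}. The first one concerns the threshold.

\begin{Proposition}\label{prop:threshold}
Let $0<\beta_0<\beta\le1$ and $0<\kappa_0\le\beta-\beta_0$. For every $M$ there are $X$ and $F$ satisfying \eqref{eq:SB} such that, for every $N$ and $Y$, the excess risk is unbounded on the set of empirical minimizers with probability at least $P(\mathrm{Bin}(N,\beta)<M)$.
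\end{Proposition}

Thus the threshold $M/\beta_0$ cannot be replaced by $(1-\varepsilon)M/\beta_0$ for any $\varepsilon>0$, and a binomial lower tail must appear in the probability estimate. The second result concerns the two terms in Theorem~\ref{thm:A}.

\begin{Proposition}\label{prop:rates}
There are absolute constants $c_0,c_1>0$ with the following property. Let $\beta_0\le1/4$, $\beta_0\kappa_0^2\le1/20$, $N\ge M/\beta_0$ and $\sigma,b>0$. In each of the following cases there are $(X,Y)$ and $F$ that satisfy \eqref{eq:SB} and behave as described.
\begin{enumerate}
\item Given $x\ge1$: the noise $\zeta$ is symmetric, independent of $X$ and of variance $\sigma^2$, and with probability at least $c_0/x$ every empirical minimizer satisfies
\[
\cE(\hat f)\ge c_0\frac{\sigma^2Mx}{\beta_0\kappa_0^2N}.
\]
\item Given $y>0$: $|\zeta|\le b$, and with probability at least $c_0e^{-y}$ every empirical minimizer satisfies
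\[
\cE(\hat f)\ge c_0b^2\min\Bigl\{\frac1{\beta_0\kappa_0^2},\ \frac{M+y}{(\beta_0\kappa_0^2)^2N}\Bigr\}.
\]
\item Given that $c_1\sqrt M\le\beta_0N-M\le M/2$ and that $\kappa_0$ is small enough in terms of $M,N,\beta_0$: $|\zeta|\le b$, and with probability at least $1/2$ every empirical minimizer satisfies
\[
\cE(\hat f)\ge c_0\frac{b^2N}{\kappa_0^2(\beta_0N-M)}.
\]
\end{enumerate}
\end{Proposition}

For these values of $\beta_0$ and $\kappa_0$, then, \eqref{eq:simple} is sharp in every parameter. In particular, the square in \eqref{eq:LM} cannot be removed for misspecified models. Near the threshold the first term of Theorem~\ref{thm:A} remains sharp, and the blow-up of the second term does occur.

Two points are left open. We prove the third lower bound only for small $\kappa_0$. We also do not know the best constant in place of $4$ in Theorem~\ref{thm:B}; the case $M=1$ shows that it is at least $1$.

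The proof of Theorem~\ref{thm:B} does not use empirical processes. It combines two known ideas. The first is the barrier of Batson, Spielman and Srivastava \cite{BSS}, which was brought to random matrices in \cite{SV} and developed in \cite{Yas}. Those papers add up the successive moves of the barrier. We instead use the barrier to define shifted leverage scores whose sum is known exactly; for ordinary leverage scores in this problem, see \cite{Mou}. The second idea is a leave-one-out recursion of the kind obtained by Hayakawa, Lyons and Oberhauser \cite{HLO} for random convex hulls, which is related to the bounds of \cite{CG} for random convex programs. There one counts a bounded number of decisive sample points, and here the shifted leverage scores serve as a fractional count. The link between the two ideas is the deterministic inequality of Lemma~\ref{lem:point}.

\begin{nota}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\preceq$ for the positive semi-definite order. The letters $c,c',C$ denote positive absolute constants that may change at each occurrence, and $u\lesssim v$ means $u\le Cv$.
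\end{nota}

\section{Proof of Theorem \ref{thm:B}}

Put $A_n=\sum_{i\le n}W_iW_i^\top$ and $A_0=0$. The first lemma turns a leave-one-out bound into a Chernoff bound.

\begin{Lemma}\label{lem:loo}
Let $K(A)\in\R$ and $\ell(A,z)\in[0,1]$ be measurable functions of a positive semi-definite matrix $A$ and a vector $z$. Assume that
\begin{enumerate}
\item[(a)] $K(A+zz^\top)\ge K(A)$ for all $A$ and $z$;
\item[(b)] $\sum_{i=1}^n\ell(A,z_i)\le K(A)$ whenever $A=\sum_{i=1}^nz_iz_i^\top$;
\item[(c)] $\E\,\ell(A+WW^\top,W)\ge\beta$ for every $A$.
\end{enumerate}
Then $P(K(A_N)<k)\le\delta_N(k,\beta)$ for every $0<k\le\beta N$.
\end{Lemma}

\begin{proof}
Let $\Omega_n=\{K(A_n)<k\}$. Both $A_n$ and $\Omega_n$ are invariant under permutations of $W_1,\ldots,W_n$, so by (b),
\[
\E\,\mathbf 1_{\Omega_n}\bigl(1-\ell(A_n,W_n)\bigr)
=\E\,\mathbf 1_{\Omega_n}\Bigl(1-\frac1n\sum_{i=1}^n\ell(A_n,W_i)\Bigr)\ge\Bigl(1-\frac kn\Bigr)P(\Omega_n).
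\]
By (a), $\Omega_n\subset\Omega_{n-1}$. Since $\ell\le1$, conditioning on $W_1,\ldots,W_{n-1}$ and using (c) gives
\[
\E\,\mathbf 1_{\Omega_n}\bigl(1-\ell(A_n,W_n)\bigr)\le\E\,\mathbf 1_{\Omega_{n-1}}\bigl(1-\ell(A_n,W_n)\bigr)\le(1-\beta)P(\Omega_{n-1}).
\]
Hence, for $n>k$,
\[
P(\Omega_n)\le e^{\phi(n)}P(\Omega_{n-1}),\qquad\text{where }\ \phi(u)=\log\frac{(1-\beta)u}{u-k}.
\]

If $k=\beta N$ there is nothing to prove, so assume that $m=\lfloor k/\beta\rfloor<N$. The function $\phi$ decreases on $(k,\infty)$ and vanishes at $k/\beta$. Therefore $\phi(m+1)\le\int_{k/\beta}^{m+1}\phi$, and $\phi(n)\le\int_{n-1}^n\phi$ for $n\ge m+2$. The function $u\mapsto u\kl(k/u,\beta)$ vanishes at $k/\beta$ and has derivative $-\phi(u)$. It follows that
\[
P(\Omega_N)\le\exp\Bigl(\sum_{n=m+1}^N\phi(n)\Bigr)\le\exp\Bigl(\int_{k/\beta}^N\phi(u)\,du\Bigr)=\delta_N(k,\beta).\qedhere
\]
\end{proof}

We now construct $K$ and $\ell$. Fix $T>0$ and a symmetric matrix $A$. On the interval $(-\infty,\lmin(A))$, the function $s\mapsto\tr(A-sI)^{-1}$ increases from $0$ to $\infty$. Let $s_T(A)$ be the point at which it equals $T$, and set
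\[
B_T(A)=\bigl(A-s_T(A)I\bigr)^{-1}.
\]
This matrix is positive definite and has trace $T$. Moreover,
\begin{equation}\label{eq:barrier}
\tr\bigl(B_T(A)A\bigr)=M+Ts_T(A)\qquad\text{and}\qquad s_T(A+zz^\top)\ge s_T(A),
\end{equation}
where the inequality holds because adding $zz^\top$ decreases $\tr(A-sI)^{-1}$ for each $s<\lmin(A)$.

Call a pair $(T,\rho)$ \emph{admissible} if either $T>0$ and $\rho=1+1/T$, or $(T,\rho)=(4,1)$. The second option is the one that prevents a loss near the threshold.

\begin{Lemma}\label{lem:point}
Let $(T,\rho)$ be admissible, let $A$ be symmetric, and let $g$ be a centred Gaussian vector with covariance $B_T(A)$. For every $z\in\R^M$,
\begin{equation}\label{eq:point}
\min\bigl\{1,\ \rho\inr{B_T(A+zz^\top)z,z}\bigr\}\ge\frac1T\,\E\min\bigl\{\inr{g,z}^2,\|g\|^2\bigr\}.
\end{equation}
\end{Lemma}

\begin{proof}
Write
\[
B=B_T(A),\qquad B_+=B_T(A+zz^\top),\qquad h=\inr{Bz,z},\qquad h_+=\inr{B_+z,z},
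\]
and let $\Delta=s_T(A+zz^\top)-s_T(A)\ge0$. By the Sherman--Morrison formula,
\[
B_0:=(B^{-1}+zz^\top)^{-1}=B-\frac{Bzz^\top B}{1+h},\qquad B_0z=\frac{Bz}{1+h}.
\]
Since $B_+=(B_0^{-1}-\Delta I)^{-1}$ is positive definite, $B_+\succeq B_0+\Delta B_0^2$. Therefore
\begin{equation}\label{eq:hplus}
h_+\ge\frac h{1+h}+\Delta\frac{\|Bz\|^2}{(1+h)^2}.
\end{equation}

The right-hand side of \eqref{eq:point} is at most $\min\{1,h/T\}$. If $\rho=1+1/T$, then $\rho h/(1+h)\ge\min\{1,h/T\}$, and \eqref{eq:point} follows from \eqref{eq:hplus}.

Now let $(T,\rho)=(4,1)$. If $h\le3$ then $h/(1+h)\ge h/4$, and if $h_+\ge1$ the claim is trivial. So assume that $h>3$ and $h_+<1$. As $\E\|g\|^2=4$, we have to show that
\begin{equation}\label{eq:goal}
1-h_+\le\tfrac14\,\E\bigl(\|g\|^2-\inr{g,z}^2\bigr)_+ .
\end{equation}
Define $\tau\in(0,1)$ by $\tr B_0=4\tau$, so that $\|Bz\|^2/(1+h)=4(1-\tau)$. We estimate both sides of \eqref{eq:goal} in terms of $h$ and $\tau$.

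The eigenvalues $\mu_j$ of $B_+$ are positive and sum to $4$. Those of $B_0$ are $\mu_j/(1+\Delta\mu_j)\ge\mu_j/(1+4\Delta)$. Summing over $j$ gives $\tau\ge1/(1+4\Delta)$, that is, $4\Delta\ge(1-\tau)/\tau$. By \eqref{eq:hplus},
\begin{equation}\label{eq:left}
(1+h)(1-h_+)\le1-\frac{(1-\tau)^2}{\tau}=3-\tau-\frac1\tau .
\end{equation}
The left-hand side is positive, and so $\tau>1/3$.

Next, multiplying the density of $g$ by $\exp(-\inr{\cdot,z}^2/2)$ gives $(1+h)^{-1/2}$ times the centred Gaussian density with covariance $B_0$. Hence
\[
\E\bigl(\|g\|^2-\inr{g,z}^2\bigr)_+\ge\E\bigl(\|g\|^2-\inr{g,z}^2\bigr)e^{-\inr{g,z}^2/2}
=\frac1{\sqrt{1+h}}\Bigl(4\tau-\frac h{1+h}\Bigr).
\]
Put $v=\sqrt{1+h}>2$. Then
\begin{equation}\label{eq:right}
\frac{1+h}4\,\E\bigl(\|g\|^2-\inr{g,z}^2\bigr)_+\ge v\Bigl(\tau-\frac14\Bigr)+\frac1{4v}\ge2\tau-\frac38 .
\end{equation}
The last step holds because the middle expression is increasing in $v\ge2$: its derivative is at least $1/12-1/16$.

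Finally, $3\tau+1/\tau\ge2\sqrt3>27/8$, which means that $2\tau-3/8>3-\tau-1/\tau$. Together with \eqref{eq:left} and \eqref{eq:right}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For an admissible pair $(T,\rho)$, set
\[
K(A)=\rho\bigl(M+Ts_T(A)\bigr),\qquad\ell(A,z)=\min\bigl\{1,\rho\inr{B_T(A)z,z}\bigr\}.
\]
Conditions (a) and (b) of Lemma~\ref{lem:loo} follow from \eqref{eq:barrier}. To check (c), take $g$ as in Lemma~\ref{lem:point}, independent of $W$, and apply the assumption on $W$ to $u=g/\|g\|$:
\[
\E\,\ell(A+WW^\top,W)\ge\frac1T\,\E_g\E_W\min\bigl\{\inr{g,W}^2,\|g\|^2\bigr\}\ge\frac\beta T\,\E\|g\|^2=\beta .
\]
Thus, with probability at least $1-\delta_N(k,\beta)$, the number $s=s_T(A_N)$ satisfies
\begin{equation}\label{eq:master}
\rho(M+Ts)\ge k .
\end{equation}
Each part of the theorem corresponds to one choice of $(T,\rho)$.

For the first part take $(T,\rho)=(4,1)$, so that $s\ge(k-M)/4\ge0$. The eigenvalues of $A_N$ are $s+1/\mu_j$, where $\mu_j>0$ and $\sum_j\mu_j=4$. Hence $\lmin(A_N)\ge s+1/4\ge(k-M+1)/4$. By concavity of $\mu\mapsto\mu/(1+s\mu)$,
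\[
\tr A_N^{-1}=\sum_{j=1}^M\frac{\mu_j}{1+s\mu_j}\le\frac{4M}{M+4s}\le\frac{4M}k .
\]

For the other two parts we may assume that $k>M$. With $\rho=1+1/T$, \eqref{eq:master} reads $s\ge k/(1+T)-M/T$. The choice $T=\sqrt M/(\sqrt k-\sqrt M)$ gives $\lmin(A_N)>s\ge(\sqrt k-\sqrt M)^2$. The choice $T=M/(k-M)$ gives $s\ge0$, so that $A_N$ is invertible and $\tr A_N^{-1}\le T$.

Lastly, \eqref{eq:BY} is trivial unless $\sqrt{\beta N}-t>\sqrt M$. In that case apply the second part with $k=(\sqrt{\beta N}-t)^2$, and note that $\delta_N(k,\beta)\le e^{-t^2}$ by \eqref{eq:kl}.
\end{proof}

\section{Proofs of Theorem \ref{thm:A} and its corollaries}

Let $\varphi_1,\ldots,\varphi_M$ be an orthonormal basis of $\spn(F)$ and put $Z=(\varphi_j(X))_{j=1}^M$. Then $\E ZZ^\top=I$ and $\E\zeta Z=0$. Set $A=\sum_{i=1}^NZ_iZ_i^\top$. When $A$ is invertible, the normal equations show that $\hat f$ is unique and
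\begin{equation}\label{eq:ols}
\cE(\hat f)=\Bigl\|A^{-1}\sum_{i=1}^N\zeta_iZ_i\Bigr\|^2 .
\end{equation}
By \eqref{eq:T}, Theorem~\ref{thm:B} applies to $W=Z/\kappa_0$ with $\beta=\beta_0$.

The bounded part of the noise is handled by the method of mixtures \cite{dlPLS}. As in \cite{BT}, we normalize by the sum of the empirical and the true covariance, which makes conditional centring unnecessary.

\begin{Lemma}\label{lem:self}
Assume that $|\eta|\le b$ and $\E\eta Z=0$, and let $S=\sum_{i=1}^N\eta_iZ_i$, where $(\eta_i,Z_i)$ are independent copies of $(\eta,Z)$. For every $y>0$, with probability at least $1-e^{-y}$,
\[
Q:=\inr{(A+2NI)^{-1}S,S}\le b^2(M\log3+4y).
\]
\end{Lemma}

\begin{proof}
We may assume that $b=1$. For every real $u$ one has $e^{u-u^2/2}\le1+u+u^2/2$. Applying this to $u=\eta\inr{Z,v}$ gives
\[
\E\exp\bigl(\eta\inr{Z,v}-\inr{Z,v}^2/2\bigr)\le1+\|v\|^2/2\le e^{\|v\|^2/2}.
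\]
By independence, for every $v\in\R^M$,
\[
\E\exp\bigl(\inr{S,v}-\tfrac12\inr{(A+NI)v,v}\bigr)\le1 .
\]
Integrate in $v$ against the centred Gaussian measure with covariance $I/N$. This yields $\E\,\mathcal D^{-1/2}e^{Q/2}\le1$, where $\mathcal D=\det(2I+A/N)$.

By the Cauchy--Binet formula and isotropy, a principal minor of $A$ of order $j$ has expectation $\binom Njj!\le N^j$. Hence $\E\mathcal D\le\sum_j\binom Mj2^{M-j}=3^M$. By the Cauchy--Schwarz inequality,
\[
\E e^{Q/4}\le\bigl(\E\,\mathcal D^{-1/2}e^{Q/2}\bigr)^{1/2}\bigl(\E\,\mathcal D^{1/2}\bigr)^{1/2}\le3^{M/4},
\]
and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By the first part of Theorem~\ref{thm:B}, the event
\[
\Omega=\Bigl\{\lmin(A)\ge\lambda,\quad\tr A^{-1}\le\frac{4M}{\kappa_0^2k}\Bigr\}
\]
has probability at least $1-\delta_N(k,\beta_0)$. It depends only on $X_1,\ldots,X_N$.

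Given $X_1,\ldots,X_N$, the variables $\xi_i$ are independent and centred. So on $\Omega$,
\begin{equation}\label{eq:var}
\E\Bigl(\Bigl\|A^{-1}\sum_i\xi_iZ_i\Bigr\|^2\,\Big|\,X_1,\ldots,X_N\Bigr)\le\sigma^2\sum_i\|A^{-1}Z_i\|^2=\sigma^2\tr A^{-1}.
\end{equation}
By Markov's inequality, $\|A^{-1}\sum_i\xi_iZ_i\|^2\le4\sigma^2Mx/(\kappa_0^2k)$ on $\Omega$, outside an event of probability at most $1/x$.

Let $S=\sum_i\eta_iZ_i$. The number $\inr{A^{-1}S,S}$ is the squared norm of an orthogonal projection of the vector $(\eta_i)_{i=1}^N$, so it is at most $b^2N$. Thus $\|A^{-1}S\|^2\le b^2N/\lambda$ on $\Omega$.

Also, $\E\eta Z=\E\zeta Z-\E\xi Z=0$, so Lemma~\ref{lem:self} applies. The function $u\mapsto(u+2N)/u^2$ is decreasing, and $\lambda\le\beta_0\kappa_0^2N/4\le N/4$. Therefore, on $\Omega$ and outside an event of probability at most $e^{-y}$,
\[
\|A^{-1}S\|^2\le\frac{\lambda+2N}{\lambda^2}\,Q\le\frac{9b^2N(M+y)}{\lambda^2}.
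\]
The theorem follows from \eqref{eq:ols} and the inequality $\|u+v\|^2\le2\|u\|^2+2\|v\|^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
Use the first part of Theorem~\ref{thm:B} if $k/4\ge k-M$, and the third part otherwise. Then apply \eqref{eq:ols}, \eqref{eq:var} with $\xi=\zeta$, and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
Set $k=(N+M)/2$ and $d=N-k$, so that $\alpha d\ge4$. Let $t_0=L^{-1}(d/(eN))^{1/\alpha}$. For $u\ge1$, condition \eqref{eq:SB} holds with $\kappa_0=t_0/\sqrt u$ and
\[
1-\beta_0=\frac d{eN}\,u^{-\alpha/2}.
\]
In particular $k\le\beta_0N$. Since $k\log(k/N)\ge-d$,
\[
N\kl(k/N,\beta_0)\ge k\log\frac kN+d\log\frac d{(1-\beta_0)N}\ge\frac{\alpha d}2\log u\ge2\log u .
\]
By the first part of Theorem~\ref{thm:B}, with probability at least $1-u^{-2}$ the matrix $A$ is invertible and $\tr A^{-1}\le8Mu/(t_0^2N)$. So $A$ is invertible almost surely, and integrating the tail gives $\E\tr A^{-1}\le16M/(t_0^2N)$. It remains to use \eqref{eq:ols} and \eqref{eq:var}.
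\end{proof}

\begin{Remark}\label{rem:verbatim}
Assume \eqref{eq:T}, $N\ge4M/\beta_0$ and $\E\zeta^2\|Z\|^2\le\sigma^2M$. The last condition holds under either alternative of Theorem~\ref{thm:LM}. With $k=\beta_0N/2$ one has $\lambda\ge\beta_0\kappa_0^2N/16$, and $\cE(\hat f)\le\lambda^{-2}\|\sum_i\zeta_iZ_i\|^2$ on $\Omega$. Since $\E\|\sum_i\zeta_iZ_i\|^2\le\sigma^2MN$, Markov's inequality and \eqref{eq:kl} give \eqref{eq:LM} with probability at least
\[
1-\exp\bigl(-N\max\{\beta_0/8,\ \beta_0^2/2\}\bigr)-1/x .
\]
\end{Remark}

\section{Proofs of Propositions \ref{prop:threshold} and \ref{prop:rates}}

In this section $\mathcal X=\R^M$, $F$ consists of the coordinate functionals, and $\hat f=\inr{\hat t,\cdot}$. We write $G$ for a standard Gaussian vector in $\R^M$. We use two standard facts: $P(|\inr{G,u}|<t)\le t$ for unit vectors $u$, and $\E\|\sum_{i\le n}G_iG_i^\top\|\lesssim n+M$ (see \cite{DS}).

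\begin{proof}[Proof of Proposition \ref{prop:threshold}]
Let $X=G/\sqrt\beta$ with probability $\beta$, and $X=0$ otherwise. Then $\E XX^\top=I$, and for every unit vector $u$,
\[
P(|\inr{X,u}|\ge\kappa_0)\ge\beta(1-\kappa_0\sqrt\beta)\ge\beta_0 .
\]
If fewer than $M$ of the $X_i$ are non-zero, some $v\ne0$ is orthogonal to all of them. Adding multiples of $v$ to an empirical minimizer produces empirical minimizers of arbitrarily large risk.
\end{proof}

The three examples in Proposition~\ref{prop:rates} will satisfy
\begin{equation}\label{eq:template}
\E YX=0,\qquad \tfrac14I\preceq\E XX^\top\preceq I,\qquad P(|\inr{X,u}|\ge\kappa_0)\ge\beta_0\ \text{ for all unit vectors }u .
\end{equation}
These conditions imply that \eqref{eq:SB} holds, that $f^*=0$ and $\zeta=Y$, and that $\cE(\hat f)\ge\|\hat t\|^2/4$. Every empirical minimizer satisfies $A\hat t=S$, where now $A=\sum_iX_iX_i^\top$ and $S=\sum_iY_iX_i$.

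Each distribution is a mixture of a few types. Put $\gamma=\beta_0\kappa_0^2$, let $e_1,\ldots,e_M$ be the standard basis, and set $w=M^{-1/2}\sum_je_j$. A \emph{spike of probability $p$} is a type that has probability $p$ and on which $X=\sqrt{M/(4p)}\,e_J$, with $J$ uniform in $\{1,\ldots,M\}$. It contributes $I/4$ to $\E XX^\top$ and $\sqrt p\,w/2$ to $\E X$. The spikes fix the covariance and the oracle, but the sample sees few of them or none.

\begin{proof}[Proof of Proposition \ref{prop:rates}, part 1]
Let $X$ be $2\kappa_0G$ with probability $2\beta_0$, a spike with probability $1/(8N)$, and $0$ otherwise. Put $q=1/(8x\beta_0N)$. Independently of $X$, let $Y=\pm\sigma/\sqrt q$ with probability $q/2$ each, and $Y=0$ otherwise. Since $\E XX^\top=(8\gamma+1/4)I$, \eqref{eq:template} holds.

Let $n$ be the number of Gaussian points in the sample. A median of $n$ is at least $\lfloor2\beta_0N\rfloor\ge\beta_0N$, and $P(n>8\beta_0N)\le1/4$. So with probability at least $1/8$ there is no spike and $\beta_0N\le n\le8\beta_0N$. In that case $1/(8x)\le nq\le1$. Hence, with conditional probability $nq(1-q)^{n-1}\ge c/x$, exactly one Gaussian point, say $X_i$, has $Y_i\ne0$.

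Condition on the types and on the $Y_j$. With probability at least $1/2$ one has $\|X_i\|^2\ge c\kappa_0^2M$, and with probability at least $3/4$ one has $\|A\|\lesssim\kappa_0^2(n+M)\lesssim\gamma N$. When both hold,
\[
\|\hat t\|^2\ge\frac{\|S\|^2}{\|A\|^2}\ge\frac{c\,\sigma^2\kappa_0^2M}{q(\gamma N)^2}=\frac{8c\,\sigma^2Mx}{\gamma N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rates}, part 2]
Set
\[
p=\min\Bigl\{\frac\gamma4,\ \frac{\max\{M/8,\ y/2\}}N\Bigr\},\qquad p_0=1-2\beta_0-p\ge\frac14,\qquad b'=\frac b{2p_0}\sqrt{\frac p\gamma}\le b .
\]
There are three types:
\begin{itemize}
\item with probability $2\beta_0$, $(X,Y)=(2\kappa_0G,0)$;
\item with probability $p$, $X$ is a spike and $Y=-b$;
\item with probability $p_0$, $(X,Y)=(\sqrt\gamma\,w,b')$.
\end{itemize}
The choice of $b'$ gives $\E YX=0$, and $\E XX^\top=(8\gamma+1/4)I+p_0\gamma ww^\top$. So \eqref{eq:template} holds.

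With probability at least $\frac34e^{-y}$ the sample contains at most $M/2$ spikes. Indeed, if $pN\le M/8$ this follows from Markov's inequality. Otherwise $pN\le y/2$, and there is no spike with probability $(1-p)^N\ge e^{-y}$.

Condition on the indices and values of the spikes, assuming that there are at most $M/2$ of them. At least $N/2$ points remain, and each is Gaussian with probability $2\beta_0/(1-p)\le4/7$. By Markov's inequality, with probability at least $1/3$ at most $7/8$ of them are Gaussian. Then the number $n_0$ of points of the third type is at least $N/16$. Also, with probability at least $5/6$ the Gaussian points contribute to $A$ a matrix of norm at most $C\gamma N$. Both events hold with probability at least $1/6$.

Obtain $v$ from $w$ by setting to zero every coordinate in which a spike was observed. Then $\|v\|\le1$, $\inr{v,w}\ge1/2$, and $v$ is orthogonal to all the spikes in the sample. Hence
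\[
\|Av\|\le(C+1)\gamma N,\qquad\inr{S,v}=n_0\sqrt\gamma\,b'\inr{w,v}\ge cNb\sqrt p .
\]
Since $\inr{\hat t,Av}=\inr{S,v}$, we get $\|\hat t\|^2\ge cb^2p/\gamma^2$. Finally, $p\ge c\min\{\gamma,(M+y)/N\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rates}, part 3]
Put $D=\beta_0N-M$ and $p=1/(100N)$. Let $L\ge2M/D$ be a number that will be chosen independently of $\kappa_0$. There are four types:
\begin{itemize}
\item with probability $(M-D)/N$, $(X,Y)=(\kappa_0LG,0)$;
\item with probability $5D/N$, $(X,Y)=(2\kappa_0G,0)$;
\item with probability $p$, $X$ is a spike and $Y=-b'$;
\item with the remaining probability $p_0$, $(X,Y)=(\sqrt\gamma\,w,b)$.
\end{itemize}
Since $(M+4D)/N\le2\beta_0$, we have $p_0\ge0.49$. Take $b'=2p_0b\sqrt{\gamma/p}$, so that $\E YX=0$. For a unit vector $u$,
\[
P(|\inr{X,u}|\ge\kappa_0)\ge\frac{M-D}N\Bigl(1-\frac1L\Bigr)+\frac{5D}{2N}\ge\frac{M+D}N=\beta_0 .
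\]
Once $L$ is fixed, $b'\le b$ and $\E XX^\top\preceq I$ for all small enough $\kappa_0$. Then \eqref{eq:template} holds.

Let $n_1$, $n_2$ and $n_0$ count the points of the first, second and last types. Let $H$ be the orthogonal complement of the points of the first type, and let $v$ be the orthogonal projection of $w$ onto $H$. Given the types and $n_1<M$, the subspace $H$ is uniformly distributed, has dimension $M-n_1$, and is independent of the points of the second type. Recall that $D\ge c_1\sqrt M$. If $c_1$ is large enough, Chebyshev's inequality for binomial, beta and chi-squared variables shows that with probability at least $3/4$ there is no spike, and
\begin{gather*}
D/2\le M-n_1\le3D/2,\qquad n_2\le10D,\qquad n_0\ge N/8,\\
\frac D{4M}\le\|v\|^2\le\frac{3D}M,\qquad\sum_{i\text{ of the second type}}\inr{X_i,v}^2\le80\kappa_0^2D\|v\|^2 .
\end{gather*}

Set $\varepsilon=1/2561$. Let $s$ be the smallest non-zero singular value of the $n_1\times M$ standard Gaussian matrix that underlies the points of the first type ($s=\infty$ if $n_1=0$). The law of $s$ depends on neither $L$ nor $\kappa_0$. So we can choose $L$ such that $Ls\ge4\sqrt{\beta_0N}/\varepsilon$ with probability at least $3/4$. We work on the intersection of the two events.

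Let $\Lambda(t)=\sum_i(Y_i-\inr{X_i,t})^2$, and consider
\[
t_0=\frac{\varepsilon b}{\sqrt\gamma\,\|v\|^2}\,v\in H .
\]
The points of the first type do not contribute to $\Lambda(t_0)$. Since $M/\beta_0\le N\le8n_0$,
\[
\Lambda(\hat t)\le\Lambda(t_0)\le n_0b^2(1-\varepsilon)^2+\frac{320\,\varepsilon^2b^2M}{\beta_0}\le n_0b^2\bigl((1-\varepsilon)^2+2560\varepsilon^2\bigr)=(1-\varepsilon)n_0b^2 .
\]
Keeping only the points of the last type in $\Lambda(\hat t)$ gives $\inr{\hat t,w}\ge\varepsilon b/(2\sqrt\gamma)$. Keeping only those of the first type gives
\[
\operatorname{dist}(\hat t,H)\le\frac{b\sqrt N}{\kappa_0Ls}\le\frac{\varepsilon b}{4\sqrt\gamma}.
\]
Therefore $\inr{\hat t,v}\ge\varepsilon b/(4\sqrt\gamma)$. As $M\ge2\beta_0N/3$,
\[
\|\hat t\|^2\ge\frac{\varepsilon^2b^2}{16\gamma\|v\|^2}\ge\frac{\varepsilon^2b^2M}{48\gamma D}\ge\frac{\varepsilon^2}{72}\cdot\frac{b^2N}{\kappa_0^2D}.\qedhere
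\]
\end{proof}

\end{document}
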